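# The optimal exponent in the effective Quillen–Suslin theorem, and the degree of μ-bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a unimodular matrix with $r$ rows and entries of degree $d$ in $n$ variables can be completed to an invertible matrix of degree $n^{O(1)}(rd)^n$. The best previous exponent was $2n$, and $n$ is optimal. We also determine the order of growth of μ-bases of rational surfaces. Every parametrization of degree $d$ has a μ-basis of degree at most $2d^2$, and some parametrizations require degree of order $d^2$.

## 1. Introduction

Let $k$ be an infinite field of any characteristic, and let $R=k[x_1,\dots,x_n]$. The degree of a vector or matrix is the largest total degree of its entries. All constants implied by $O(\cdot)$ are absolute.

### The effective Quillen–Suslin theorem

An $r\times s$ matrix $F$ over $R$, with $r\le s$, is *unimodular* if its maximal minors generate $R$. By the Quillen–Suslin theorem, there is then $U\in GL_s(R)$ with $FU=(I_r\mid 0)$. Equivalently, $U^{-1}$ completes $F$ to an invertible matrix.

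Suppose $\deg F\le d$. After work of Fitchas and Galligo [FG], Caniglia et al. [C+] obtained $\deg U\le (r(d+1))^{O(n)}$. The best bound I know of is due to Cortadellas, D'Andrea and Montoro [CDM2]:
$$\deg U\le 3n^2\,(r(d+1))^{2n}.$$
For the weaker problem of finding a Bézout identity, the optimal exponent is $n$ [Br, K, J]. We prove that the same exponent suffices for the Quillen–Suslin theorem.

**Theorem A.** *Let $F$ be a unimodular $r\times s$ matrix of degree at most $d$, with $rd\geq 2$. There is $U\in GL_s(R)$ with $FU=(I_r\mid0)$ and*
$$\deg U=O\big(n^7(rd)^n\big),\qquad \deg U^{-1}=O\big(n^8(rd)^n\big).$$

For fixed $n\ge2$ this is optimal up to a constant factor, in both $r$ and $d$ (§5.3). It follows from an intrinsic statement. If $P\subset R^s$ is a direct summand of rank $\rho$, then $\bigwedge^\rho P$ is generated by one vector $\omega=(\omega_I)\in\bigwedge^\rho R^s$, whose coordinates generate $R$. Call $\deg\omega$ the *height* of $P$.

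**Theorem B.** *A direct summand of $R^s$ of height at most $\delta$, where $\delta\ge2$, has a basis of degree $O(n^7\delta^n)$.*

### μ-bases of surfaces

A *parametrization of degree $d\ge1$* is a quadruple $a=(a_1,\dots,a_4)$ of polynomials in two variables with greatest common divisor $1$ and $\deg a=d$. A *μ-basis* is a basis of the syzygy module $\operatorname{Syz}(a)$. Equivalently, it is a $4\times3$ matrix whose signed maximal minors form a nonzero constant multiple of $a$. It is *minimal* if the sum of its three column degrees is as small as possible.

Chen, Cox and Liu [CCL] proved that μ-bases exist and asked about the degrees of a minimal one. Cid-Ruiz [CR] proved the general bound $O(d^{33})$. This was improved to $O(d^{12})$ when the ideal $(a_1,\dots,a_4)$ is radical [CDM1], and to $O(d^8)$ when it is generated by two polynomials of degree $O(d^2)$ [CDM2]. I know of no earlier superlinear lower bound.

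**Theorem C.** *Every parametrization of degree $d$ has a μ-basis of degree at most $2d^2$.*

**Theorem D.** *For every $d\ge2$ there is a parametrization of a surface, of degree $d$, such that the column degrees of every μ-basis sum to at least $d(d-5)/6$.*

So the worst-case degree of a minimal μ-basis is $\Theta(d^2)$. We do not determine the best constants.

### Method

The bound of [C+, CDM2] loses in two places. First, the Nullstellensatz is applied to resultants of degree about $\delta^2$ in $n-1$ variables. Second, the resulting partition of unity is substituted into polynomials whose degree in $x_n$ grows with $\delta$.

We remove the first loss by a Łojasiewicz inequality for whole lines (Lemma 2). Its proof perturbs a resultant, as in Canny's method [Ca]. We remove the second by modifying the bundle at infinity, so that the transition matrices have degree at most $3n$ in $x_n$. Passing from a Łojasiewicz inequality to a Bézout identity follows Brownawell [Br]. The final patching is a form of the Quillen–Vaserstein argument (see [L]). Theorem D adapts ideas of Mumford [M] and Bloch [Bl] on zero-cycles.

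### Facts used

**(F1)** Polynomials of degree at most $\delta$ that generate $R$ satisfy a Bézout identity whose terms have degree at most $2\delta^n$ [J].

**(F2)** If an ideal $I$ of a regular ring has $\ell$ generators, then $I$ contains the integral closure of $I^\ell$ (Briançon–Skoda theorem, [LS]).

**(F3)** The resultant of $n+1$ forms of degree $\delta$ on $\mathbb P^n$ has total degree $(n+1)\delta^n$. It is the determinant of their Koszul complex in large degree [GKZ, Ch. 3 and 13]. In particular, suppose the forms have coefficients in a discrete valuation ring with algebraically closed residue field, and define a scheme of finite length. The Koszul complex then resolves that scheme, so its length is the valuation of the resultant.

We also use that the kernel of a map of vector bundles on a regular two-dimensional scheme is a vector bundle.

Geometric arguments take place over $\bar k$. General choices in an affine space defined over $k$ can be made over $k$, since $k$ is infinite. By a *dimension count* we mean the following: if every fibre over $Y$ of a constructible subset of $Y\times\mathbb A^m$ has codimension greater than $\dim Y$, then a general point of $\mathbb A^m$ lies in no fibre.

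## 2. Two estimates along arcs

Put $t=x_n$, $A=k[x_1,\dots,x_{n-1}]$ and $S=A[u]$, where $u$ is a homogenizing variable. Let $\mathfrak o=\bar k[[\pi]]$, with valuation $v$. A bar denotes reduction modulo $\pi$.

An *arc* is a point $\xi=(\xi_0,\dots,\xi_{n-1})\in\mathfrak o^n$ with $\bar\xi\ne0$ and $\xi_0\ne0$. We evaluate elements of $S$ at $\xi$ by $u=\xi_0$ and $x_i=\xi_i$. Points of $\bar k^n$ with $u\ne0$ are constant arcs.

**Lemma 1.** *Let $c_0,\dots,c_n\in S$ be forms of degree at most $\theta$. Suppose that $\min_j v(c_j(\xi))\le\theta\, v(\xi_0)$ for every arc $\xi$. Then $u^{(n+1)\theta}\in(c_0,\dots,c_n)$.*

*Proof.* Any $\eta\in\mathfrak o^n$ with $\eta_0\neq0$ equals $\pi^a\xi$ for an arc $\xi$ and some $a\ge0$. Hence
$$\min_j v(c_j(\eta))\le a\theta+\theta v(\xi_0)=v(\eta_0^\theta).$$
By the valuative criterion, $u^\theta$ is integral over $(c_0,\dots,c_n)$ in $S\otimes\bar k$. Apply (F2). Ideal membership descends to $k$. ∎

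**Standing assumptions for §§2, 4 and 5.1.** Let $P\subset R^s$ be a direct summand of rank $\rho$, with $2\le\rho\le n$, and of height exactly $\delta\ge1$. After a linear change of variables, a permutation of coordinates and a scaling of $\omega$, the coordinate $\Delta=\omega_{1\cdots\rho}$ is monic of degree $\delta$ in $t$.

We homogenize $\omega$ to degree $\delta$ and keep the same letters. The forms $\omega_I$ have no common zero with $u\ne0$. Also $\Delta$ does not vanish at the point $u=x_1=\dots=x_{n-1}=0$ of $\mathbb P^n$.

**Lemma 2.** *For an arc $\xi$, let $J_\xi\subset\mathfrak o[t]$ be the ideal generated by the $\omega_I(\xi,t)$. Then*
$$\operatorname{length}\mathfrak o[t]/J_\xi\le(n+1)\delta^n\,v(\xi_0).$$

*Proof.* Let $f_0=\Delta$, and let $f_1,\dots,f_n$ be general linear combinations of the $\omega_I$. The zero set $X\subset\mathbb P^n$ of $f=(f_0,\dots,f_n)$ lies in $\{u=0\}$.

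Let $g$ range over $(n+1)$-tuples of forms of degree $\delta$. Let $\Phi(g)$ be the lowest nonzero homogeneous part of the polynomial $g\mapsto\operatorname{Res}(f+g)$. Its degree $\kappa$ is at most $(n+1)\delta^n$.

*Step 1: $\Phi(g+g')=\Phi(g)$ whenever $g'$ vanishes on the set $X$.*

The polynomial $\Psi(\varepsilon,g)=\varepsilon^{-\kappa}\operatorname{Res}(f+\varepsilon g)$ satisfies $\Psi(0,g)=\Phi(g)$. So no component of $\{\Psi=0\}$ lies in $\{\varepsilon=0\}$.

Suppose $\Phi(g)=0$. Choose a curve in $\{\Psi=0\}$ through $(0,g)$ on which $\varepsilon$ is not identically zero. It gives $0\ne\varepsilon\in\pi\mathfrak o$ and a lift $\tilde g$ of $g$ to $\mathfrak o$ with $\operatorname{Res}(f+\varepsilon\tilde g)=0$. After a finite extension of $\mathfrak o$, the forms $f+\varepsilon\tilde g$ have a common zero $z\in\mathfrak o^{n+1}$ at which some coordinate function $y$ equals $1$.

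We have $\bar z\in X$. Therefore $\tilde g'=g'-g'(z)y^\delta$ is a lift of $g'$, and it vanishes at $z$. Thus $\Psi(\varepsilon,\tilde g+\tilde g')=0$, and reduction gives $\Phi(g+g')=0$.

So the zero set of $\Phi$ is invariant under these translations. If $\Phi(g)\neq0$, the polynomial $\lambda\mapsto\Phi(g+\lambda g')$ consequently has no root, and is constant. This proves Step 1.

*Step 2: a perturbation that vanishes on a line.*

Choose $g$ with $\Phi(g)\ne0$. By Step 1 we may change its entries by multiples of $u$ and of $\Delta$. So we may assume $g=\sum_{i=1}^{n-1}x_ih_i$, where each $h_i$ is a tuple of forms.

Let $\ell\subset\mathbb P^n_{\mathfrak o}$ be the line $(\sigma:t)\mapsto(\sigma\xi:t)$. Let $\mathcal L$ be the free $\mathfrak o$-module of tuples of forms of degree $\delta$ that vanish on $\ell$. Then
$$g_\xi=\sum_i(\xi_0x_i-\xi_iu)h_i\in\mathcal L .$$
Step 1 is a polynomial identity, so it holds over $\mathfrak o$. Hence the coefficient of $\varepsilon^\kappa$ in $\operatorname{Res}(f+\varepsilon g_\xi)$ is $\Phi(g_\xi)=\xi_0^\kappa\Phi(g)$.

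It follows that the polynomial $G\mapsto\operatorname{Res}(f+G)$ on $\mathcal L$ has a coefficient of valuation at most $\kappa v(\xi_0)$. So every $G\in\mathcal L$ with general reduction satisfies
$$v(\operatorname{Res}(f+G))\le\kappa\, v(\xi_0).$$

*Step 3: comparison of lengths.*

For such $G$, a dimension count shows that $f+\bar G$ has no common zero outside the line $\bar\ell$. On $\bar\ell$ it has only finitely many, because $\Delta$ is monic in $t$. The resultant of $f+G$ is nonzero, so $f+G$ defines a subscheme of $\mathbb P^n_{\mathfrak o}$ of finite length. By (F3), this length is at most $\kappa v(\xi_0)$. Since $G$ vanishes on $\ell$, the subscheme contains $\operatorname{Spec}\mathfrak o[t]/J_\xi$. ∎

## 3. Modifying a bundle at infinity

Consider $\mathbb P^1$ over $\bar k$ with coordinate $t$, and put $\tau=1/t$. Call a subsheaf $E\subset\mathcal O^s$ of rank $\rho$ and degree $-\delta$ *admissible* if projection to the first $\rho$ coordinates is an isomorphism near $\infty$. Write
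$$E\cong\bigoplus_{a=1}^\rho\mathcal O(-\mu_a),\qquad \mu_a\ge0,\quad \sum\mu_a=\delta.$$
The global sections of $E(N)=E(N\cdot\infty)$ are vectors of polynomials of degree at most $N$.

Fix integers $N$ and $e\ge1$ such that $M=\rho N-\delta-e\ge1$. For $\varphi\in(\bar k[\tau]/\tau^M)^\rho$ with $\varphi(0)\ne0$, let $E^\varphi$ be the kernel of the surjection of sheaves
$$E(N)\longrightarrow\bar k[\tau]/\tau^M,\qquad w\longmapsto\tau^N\sum_{a=1}^\rho\varphi_aw_a. \tag{1}$$
Then $E^\varphi$ has degree $e$, and it agrees with $E$ on $\mathbb A^1$. Call $\varphi$ *good for $E$* if the map
$$H^0(E(N-1))\longrightarrow\bar k[\tau]/\tau^M,\qquad w\longmapsto\tau^{N-1}\sum_a\varphi_aw_a \tag{2}$$
is surjective.

**Lemma 3.** *Suppose that all the numbers $N-\mu_a$ are at least $e-1$, and that at least two of them are at least $e$.*

1. *Among the $\varphi$ with $\varphi(0)\ne0$, those that are not good have codimension at least $e+1$.*
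2. *If $\varphi$ is good, then $H^1(E^\varphi(-1))=0$. Consequently $E^\varphi$ is globally generated, $h^0(E^\varphi)=e+\rho$, and (1) is surjective on global sections.*

*Proof.* The second assertion follows from the cohomology sequence, since $H^1(E(N-1))=0$.

For the first, suppose a nonzero linear functional $\lambda$ kills the image of (2). Let $i$ be least such that $\lambda$ kills the ideal $(\tau^i)$, so $1\le i\le M$. For given $i$, these functionals form a family of dimension $i-1$ up to scalars.

The pairing $(f,g)\mapsto\lambda(fg)$ on $\bar k[\tau]/\tau^i$ is nondegenerate. For this pairing, $\varphi \bmod \tau^i$ is orthogonal to the image of $H^0(E(N-1))$ in $(\bar k[\tau]/\tau^i)^\rho$. That image has dimension
$$r_i=\sum_a\min(i,N-\mu_a).$$

If $i<e$, then $r_i=\rho i$, which forces $\varphi(0)=0$. So $i\ge e$. If $i\le N-\mu_a$ for some $a$, then that index contributes $i$ to $r_i$, and another contributes at least $e$. Otherwise $r_i=M+e$. In both cases $r_i\ge i+e$.

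The codimension is therefore at least $\min_{i\ge e}\,(r_i-(i-1))\ge e+1$. ∎

## 4. Local bases with small transition matrices

For $w_1,\dots,w_\rho\in P$, define the *bracket* $[w_1,\dots,w_\rho]\in R$ by
$$w_1\wedge\dots\wedge w_\rho=[w_1,\dots,w_\rho]\,\omega .$$
We use the same definition for vectors in $S[t]^s$ with $w_i\wedge\omega=0$. The bracket is again a polynomial, since the homogenized $\omega_I$ have no common factor.

**Proposition 4.** *There are an integer $\theta=O(n^4\delta^n+n^6\delta^2)$, matrices $B_0,\dots,B_n$ of size $s\times\rho$ with columns in $P$, and polynomials $a_j,c_j\in A$, with the following properties.*

1. *$[B_j]=c_j$, $\ \sum_j a_jc_j=1$, and $\deg(a_jc_j)\le(n+1)\theta$.*
2. *The column degrees of each $B_j$ sum to at most $2\theta$.*
3. *Every bracket of $\rho-1$ columns of some $B_i$ and one column of some $B_j$ has degree at most $3n$ in $t$.*

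*Proof.* Put
$$N=2\delta+n,\qquad h=\rho(N+1)-\delta,\qquad M=\rho N-\delta-n.$$
Let $T\subset k[t]^s$ be the space of vectors of degree at most $N$. We grade $T\otimes S\subset S[t]^s$, and its exterior powers over $S$, by total degree.

**Step 1: the vectors of degree at most $N$ in $t$.**

Let $\xi$ be an arc. On $\mathbb P^1_{\mathfrak o}$, let $\mathcal E\subset\mathcal O^s$ be the kernel of $w\mapsto w\wedge\omega(\xi,t)$. It is a vector bundle of rank $\rho$.

The section $\omega(\xi,t)$ of $(\bigwedge^\rho\mathcal O^s)(\delta)$ vanishes at only finitely many closed points, none of them at $\infty$. It identifies $\mathcal O(-\delta)$ with $\det\mathcal E$ away from these points, hence everywhere. The quotient $\mathcal O^s/\mathcal E$ is torsion-free. So the special fibre $E_\xi$ of $\mathcal E$ is a subsheaf of $\mathcal O^s$, and it is admissible of degree $-\delta$.

Let $P_\xi\subset\mathfrak o[t]^s$ be the module of sections of $\mathcal E$ over $\mathbb A^1_{\mathfrak o}$, and put $V_\xi=P_\xi\cap(T\otimes\mathfrak o)$. Since $H^1(E_\xi(N))=0$, the module $V_\xi$ is a direct summand of $T\otimes\mathfrak o$ of rank $h$, with reduction $H^0(E_\xi(N))$.

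For each set $L$ of $\rho-1$ indices, let $\Gamma_L\in S[t]^s$ be the contraction of $\omega$ by the corresponding coordinate functionals. Then $\Gamma_L(\xi)\in P_\xi$, and Cramer's rule gives
$$\omega_I(\xi)\,w=\sum_{i\in I}\pm\, w_i\,\Gamma_{I\setminus i}(\xi)\qquad(w\in P_\xi). \tag{3}$$
Let $V'_\xi\subset V_\xi$ be the $\mathfrak o$-span of the $t^j\Gamma_L(\xi)$ with $0\le j\le N-\delta$. We claim that
$$V_\xi\cap J_\xi P_\xi\subset V'_\xi.$$

Let $w$ belong to the left side. By (3), $w=\sum q_L\Gamma_L(\xi)$ with $q_L\in\mathfrak o[t]$. Divide each $q_L$ by the monic polynomial $\Delta(\xi)$. Since $\delta-1\le N-\delta$, this gives $w=\Delta(\xi)w'+w''$ with $w'\in P_\xi$ and $w''\in V'_\xi$. Then $\deg_tw'\le N-\delta$. So (3), with $I=\{1,\dots,\rho\}$, gives $\Delta(\xi)w'\in V'_\xi$. This proves the claim.

As $P_\xi$ is locally free of rank $\rho$, the claim and Lemma 2 give
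$$\operatorname{length}V_\xi/V'_\xi\le\operatorname{length}P_\xi/J_\xi P_\xi\le\rho(n+1)\delta^nv(\xi_0).$$

Applied to constant arcs, this shows that the vectors $t^j\Gamma_L$ span a space of dimension $h$ over the fraction field of $S$. Let $\beta\in\bigwedge^hT\otimes S$ be its Plücker vector, normalized so that its coordinates have no common factor. Every wedge of $h$ of the vectors $t^j\Gamma_L$ is an $S$-multiple of $\beta$. So $\beta$ is homogeneous of degree at most $hN$.

Let $b(\xi)$ be the least valuation of a coordinate of $\beta(\xi)$. Some $h$ of our vectors specialize to a basis of $V'_\xi$. Their wedge is $\pi^{\operatorname{length}V_\xi/V'_\xi}$ times a generator of $\bigwedge^hV_\xi$. Hence $\pi^{-b(\xi)}\beta(\xi)$ generates $\bigwedge^hV_\xi$, and
$$b(\xi)\le\rho(n+1)\delta^n\,v(\xi_0). \tag{4}$$

**Step 2: one modification for all arcs.**

The vector $\beta$ defines a morphism from $\{u\ne0\}\subset\mathbb A^n$ to the Grassmannian $\operatorname{Gr}(h,T)$. Let $Y$ be the closure of its graph in $(\mathbb A^n\setminus0)\times\operatorname{Gr}(h,T)$, so $\dim Y=n$.

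Every arc gives a point $y=(\bar\xi,H^0(E_\xi(N)))$ of $Y$. Every point of $Y$ arises in this way, since it lies on a curve that meets the graph. The sheaf $E_\xi$ depends only on $y$, because $E_\xi(N)$ is globally generated. We write it $E_y$.

For $1\le a\le\rho$ choose
$$\varphi_a=\sum_{j=0}^{M-1}\varphi_{aj}\tau^j,\qquad\varphi_{aj}\in S\text{ a general form of degree }j. \tag{5}$$
Evaluation at any $\bar\xi\neq0$ maps the space of these choices linearly onto $(\bar k[\tau]/\tau^M)^\rho$. By Lemma 3 with $e=n$ and a dimension count, $\varphi(\bar\xi)$ is good for $E_y$ at every $y\in Y$. Write $E_y^\varphi$ for the modified bundle. It is globally generated and has degree $n$.

**Step 3: sections of the modified bundles.**

For $0\le j<M$, let $\psi_j:T\otimes S\to S$ send $w$ to the coefficient of $\tau^j$ in $\tau^N\sum_a\varphi_aw_a$. This functional is homogeneous of degree $j-N$. Contract $\beta$ by $\psi_0\wedge\dots\wedge\psi_{M-1}$. Since $h-M=n+\rho$, the result is a homogeneous element $\gamma\in\bigwedge^{n+\rho}T\otimes S$. Its degree is at most
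$$m=hN+M^2=O(n^4\delta^2).$$

Contract $\gamma$ further by $n+\rho-1$ coordinate functionals of $T$, in all possible ways. This gives homogeneous vectors in $T\otimes S$ of degree at most $m$. Let $\mathcal W$ be the degree $m$ part of the $S$-module that they generate.

Fix an arc $\xi$, with associated point $y\in Y$. By Lemma 3, the map $(\psi_j(\xi))_j:V_\xi\to\mathfrak o^M$ is surjective modulo $\pi$, hence surjective. Its kernel is a direct summand with reduction $H^0(E^\varphi_y)$. The top exterior power of this kernel is generated by $\pi^{-b(\xi)}\gamma(\xi)$.

The contractions of a Plücker vector span its subspace, and $\bar\xi\ne0$. So we get a surjection
$$\mathcal W\otimes\bar k\longrightarrow H^0(E^\varphi_y),\qquad w\longmapsto w_y=\overline{\pi^{-b(\xi)}w(\xi)}. \tag{6}$$
Up to a common nonzero scalar, this map depends only on $y$, and it does so algebraically: it is given by the same contractions applied to the Plücker vector of $y$.

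Let $w_1,\dots,w_\rho\in\mathcal W$. Since $\Delta$ is monic, $\pi^{-\rho b(\xi)}[w_1,\dots,w_\rho](\xi)$ lies in $\mathfrak o[t]$. Its reduction is the determinant of the sections $(w_i)_y$, viewed as a section of
$$\det E^\varphi_y=\mathcal O((\rho N-\delta-M)\cdot\infty)=\mathcal O(n\cdot\infty).$$
Applying this to all constant arcs gives
$$\deg_t[w_1,\dots,w_\rho]\le n. \tag{7}$$

**Step 4: resultants.**

To a tuple $(w_1,\dots,w_{\rho+1})\in\mathcal W^{\rho+1}$ attach
$$p=[w_1,\dots,w_{\rho-1},w_\rho],\qquad q=[w_1,\dots,w_{\rho-1},w_{\rho+1}],\qquad c=\operatorname{Res}_t(p,q).$$
Here $p$ and $q$ are given formal degree $n$ in $t$, as (7) allows. Then $c\in S$ is a form of degree at most $2n\rho m$.

Fix $y\in Y$. For a globally generated bundle of rank $\rho$ on $\mathbb P^1$, any $\rho-1$ general sections are independent at every point. Two further general sections have no common zero in the quotient line bundle. So by (6), for a general tuple, the two sections of $\det E_y^\varphi$ induced by $p$ and $q$ have no common zero. When this holds, $v(c(\xi))=2n\rho\, b(\xi)$ for every arc $\xi$ that gives $y$.

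Take $n+1$ general tuples, with resultants $c_0,\dots,c_n$. By a dimension count, at each $y\in Y$ at least one of the tuples has this property. By (4), every arc therefore satisfies
$$\min_jv(c_j(\xi))\le2n\rho^2(n+1)\delta^n\,v(\xi_0).$$
So Lemma 1 applies with
$$\theta=\max\{2n\rho m,\ 2n\rho^2(n+1)\delta^n\}.$$
It gives a homogeneous identity $u^{(n+1)\theta}=\sum a_jc_j$.

For the $j$-th tuple, the adjugate of the Sylvester matrix gives $c_j=\alpha p+\alpha'q$. Here $\alpha,\alpha'\in S[t]$ have total degree at most $\theta$, and degree less than $n$ in $t$. Put
$$B_j=(w_1,\dots,w_{\rho-1},\ \alpha w_\rho+\alpha'w_{\rho+1}),$$
and set $u=1$. Properties 1 and 2 hold by construction. Property 3 follows from (7) and the multilinearity of the bracket. ∎

## 5. Proofs of Theorems A and B

### 5.1. Patching

Let $P(0)\subset A^s$ be the direct summand obtained by setting $t=0$. Its height is at most $\delta$.

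**Proposition 5.** *If $P(0)$ has a basis of degree at most $b$, then $P$ has a basis of degree at most $b+O(n^3\theta)$.*

*Proof.* Take the data of Proposition 4, and discard the indices with $c_j=0$. Define $L_j:P\to R^\rho$ as follows: the $i$-th entry of $L_j(w)$ is the bracket of $B_j$ with its $i$-th column replaced by $w$. By Cramer's rule,
$$B_jL_j=c_j\,\mathrm{id}_P,\qquad L_jB_j=c_jI_\rho.$$

Let $L=(L_j)_j:P\to\bigoplus_jR^\rho$, and let $Q$ be the block row $(a_jB_j)_j$. Then $QL=\mathrm{id}_P$. So $P'=L(P)$ is a direct summand, and $Q$ maps it isomorphically onto $P$.

The matrix $\Theta_j=LB_j$ has columns in $P'$, total degree at most $4\theta$, and degree at most $3n$ in $t$. Its $j$-th block is $c_jI_\rho$, which does not involve $t$.

For $f\in R$, let $P'(f)$ and $\Theta_j(f)$ be obtained by the base change $t\mapsto f$. Then $P'(f)$ is a direct summand of rank $\rho$. For each $j$, it consists of the polynomial vectors in the span of the columns of $\Theta_j(f)$ over the fraction field.

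Suppose $c_j$ divides $f'-f$. Let $\mathrm{pr}_j$ be projection to the $j$-th block, and put
$$\sigma=I+\frac{\Theta_j(f')-\Theta_j(f)}{c_j}\,\mathrm{pr}_j .$$
This is a polynomial matrix. It satisfies $(\sigma-I)^2=0$ and $\sigma\Theta_j(f)=\Theta_j(f')$. So it is invertible, and it maps $P'(f)$ onto $P'(f')$.

Apply this successively to the polynomials $f_j=t\sum_{i<j}a_ic_i$, which run from $0$ to $t$ and have degree $O(n\theta)$. There are at most $n+1$ steps. Since $\deg_t\Theta_j\le3n$, each matrix $\sigma$ has degree $O(n^2\theta)$. Their product $\Sigma$ has degree $O(n^3\theta)$ and maps $P'(0)$ onto $P'$.

The specialization of $L$ at $t=0$ sends the given basis of $P(0)$ to an $R$-basis of $P'(0)$. By the definition of the bracket, this basis has degree at most $b+2\theta$. Its image under $Q\Sigma$ is the required basis of $P$. ∎

### 5.2. The upper bounds

*Proof of Theorem B.* We first reduce to rank at most $n$. Suppose $\rho>n$, and choose general constant linear forms $\lambda_1,\dots,\lambda_{\rho-n}$ on $R^s$. Their dependence on a given fibre of $P$ is a condition of codimension $n+1$. So they are independent on every fibre.

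Their common kernel $P_1\subset P$ is therefore a direct summand of rank $n$. Its Plücker vector $\omega'$ is the contraction of $\omega$ by the $\lambda_i$, so its height is at most $\delta$.

Write $1=\sum g_I\omega'_I$ using (F1). Contract $\omega$ by all the $\lambda_i$ except $\lambda_j$, and then by $\sum g_Ie_I^*$, where $e_I^*$ is the wedge of the coordinate functionals in $I$. This gives $v_j\in P$, of degree at most $3\delta^n$, with $\lambda_j(v_j)=\pm1$ and $\lambda_i(v_j)=0$ for $i\neq j$. The $v_j$ and any basis of $P_1$ together form a basis of $P$.

So assume $\rho\le n$. If $\rho\le1$ or the height is $0$, there is a basis of degree at most $\delta$. This settles $n=1$. Otherwise Proposition 5 removes one variable. By induction, $P$ has a basis of degree
$$O\Big(\sum_{i\le n}\big(i^7\delta^i+i^9\delta^2\big)\Big)=O(n^7\delta^n),$$
where the last step uses $\delta\ge2$. ∎

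*Proof of Theorem A.* Put $\delta=rd$. After a general constant change of columns, $F=(F'\mid F'')$, where $F'$ is unimodular and has $\min(s,r+n)$ columns. This follows from the same dimension count as above.

The Plücker coordinates of $\ker F'$ are, up to sign, the maximal minors of $F'$. By Theorem B, $\ker F'$ has a basis matrix $B$ of degree $O(n^7\delta^n)$, with at most $n$ columns.

The maximal minors of both $F'$ and $B$ have degree at most $\delta$ and generate $R$. Combining (F1) with adjugates gives a right inverse $H$ of $F'$ of degree at most $3\delta^n$. It also gives a left inverse $B'$ of $B$ of degree at most $n\deg B+2\delta^n$. Now take
$$U=\begin{pmatrix}H&B&-HF''\\0&0&I\end{pmatrix},\qquad
U^{-1}=\begin{pmatrix}F'&F''\\B'(I-HF')&0\\0&I\end{pmatrix}.$$
Direct multiplication shows that these matrices are inverse to each other and that $FU=(I_r\mid0)$. ∎

### 5.3. Optimality

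Let $n\ge2$, $q=\lceil r/n\rceil$ and $D=qd$. Consider the classical unimodular row (see [Br])
$$f=\big(x_1^D,\ x_1-x_2^D,\ \dots,\ x_{n-2}-x_{n-1}^D,\ 1-x_{n-1}x_n^{D-1}\big).$$
Restrict an identity $\sum f_ig_i=1$ to the curve $x_n=z^{-1}$, $x_i=z^{(D-1)D^{n-1-i}}$ for $i<n$. This gives $\deg g_1\ge D^n-D^{n-1}$.

Write $f_i=l_i\pm m_{i1}\cdots m_{iq}$, where $\deg l_i\le1$ and the $m_{ij}$ are monomials of degree $d$. Put $z_{i0}=g_i$. The identity is equivalent to the linear system
$$\sum_i\big(l_iz_{i0}\pm m_{iq}z_{i,q-1}\big)=1,\qquad z_{ij}-m_{ij}z_{i,j-1}=0\quad(1\le i\le n,\ 1\le j<q).$$
Its matrix is unimodular, has degree at most $d$, and has $1+n(q-1)\le r$ rows. Pad it with an identity block to get a matrix $F$ with $r$ rows.

If $FU=(I_r\mid0)$, the first column of $U$ solves the system. For $D\ge2$ this forces $\deg U\ge\frac12(rd/n)^n$.

## 6. Proof of Theorem C

Call the variables $x,t$, and homogenize $a$ to degree $d$ with the variable $u$. The resulting forms have no common factor. After a linear change of variables, a permutation and a scaling, $a_4$ is monic of degree $d$ in $t$.

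Let $X$ be the blow-up of $\mathbb P^2$ at $u=x=0$. Let $C$ be the exceptional curve, $H$ the pullback of a line, and $f:X\to\mathbb P^1$ the projection to $(u:x)$. We have
$$f_*\mathcal O(NC)=\bigoplus_{j=0}^N\mathcal O(-j)\quad(N\ge0),\qquad \mathcal O(jC)|_C=\mathcal O(-j),\qquad \mathcal O(H)=\mathcal O(C)\otimes f^*\mathcal O(1).$$

The kernel $\mathcal E$ of $a:\mathcal O_X^4\to\mathcal O(dH)$ is a vector bundle of rank $3$. The map $a$ vanishes at only finitely many points, none on $C$, and its image is torsion-free. So $\mathcal E$ restricts on every fibre of $f$ to an admissible sheaf of degree $-d$.

For $N\ge d-1$, base change shows that $V_N=f_*\mathcal E(NC)$ is a vector bundle of rank $3(N+1)-d$. Global sections of $V_N(m)$ are the homogeneous syzygies of degree $m$ that have degree at most $N$ in $t$. There is an exact sequence
$$0\to V_N\to\bigoplus_{j=0}^N\mathcal O(-j)^4\to\bigoplus_{j=-d}^N\mathcal O(-j).$$
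Comparing ranks shows that the last map is generically surjective. Hence
$$-\deg V_N\le\tfrac32N(N+1)+\tfrac12d(d+1). \tag{8}$$

Apply Lemma 3 with $N=d$, $e=1$ and $M=2d-1$. Its hypothesis holds on every fibre, since $\mu_1+\mu_2+\mu_3=d$. Choose $\varphi$ general as in (5). The $\varphi_a$ are polynomials in $u/t$ and $x/t$, so they are regular near $C$. On each fibre the bad choices have codimension at least $2$, so $\varphi$ is good on every fibre.

Define
$$\mathcal E^\varphi=\ker\Big(\mathcal E(dC)\xrightarrow{\ \varphi\ }\mathcal O(dC)/\mathcal O((d-M)C)\Big).$$
On every fibre it is globally generated of degree $1$, so it is isomorphic to $\mathcal O(1)\oplus\mathcal O^2$.

Thus $W'=f_*\mathcal E^\varphi(-C)$ and $W=f_*\mathcal E^\varphi$ are vector bundles of ranks $1$ and $4$. By Lemma 3, the quotient $V_{d-1}/W'$ is filtered by the $\mathcal O(-j)$ with $1-d\le j\le d-1$. Likewise $V_d/W$ is filtered by the $\mathcal O(-j)$ with $2-d\le j\le d$. These quotients have degrees $0$ and $1-2d$. So (8) gives
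$$-\deg W'\le2d^2-d,\qquad-\deg W\le2d^2+1.$$

Write $W=\bigoplus_{i=1}^4\mathcal O(-m_i)$. All $m_i$ are nonnegative, since $W\subset V_d$. If one of them were $2d^2+1$, the other three would be $0$. Then $a$ would have three independent constant syzygies, which is impossible because $\gcd(a)=1$ and $d\ge1$. So $W(2d^2)$ is globally generated.

The multiplication map
$$W'\oplus W'(-1)=W'\otimes f_*\mathcal O(C)\longrightarrow W$$
is injective on every fibre. Its cokernel $Q$ is therefore a vector bundle of rank $2$. Since $Q(2d^2)$ is a sum of line bundles of nonnegative degree, it has two global sections that form a basis over $\{u\ne0\}$. They lift to sections $w_2,w_3$ of $W(2d^2)$, because
$$H^1\big(W'(2d^2)\oplus W'(2d^2-1)\big)=0.$$
Let $w_1$ be a section of $W'(2d^2-d)$ that generates it over $\{u\neq0\}$.

On each fibre over $\{u\ne0\}$, the vectors $w_1,tw_1,w_2,w_3$ form a basis of $H^0(\mathcal O(1)\oplus\mathcal O^2)$, and the first two span $H^0(\mathcal O(1))$. So $w_1,w_2,w_3$ form a basis of $\mathcal E$ at every point of $\mathbb A^2$. They are a μ-basis of degree at most $2d^2$. ∎

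## 7. Proof of Theorem D

Call the variables $x,y$, and put $\nu=d(d+1)/2$. We use a parametrization with $\nu$ general base points. A μ-basis of low degree would express these points as a combination of divisors of functions on curves of low degree. Milnor $K$-theory rules this out.

### 7.1. Symbols

For a field $F$, let $\mathcal K_*(F)=K^M_*(F)\otimes\mathbb Q$. Symbols in this ring are multilinear and alternating. We use the following facts from [GS, Ch. 7].

* A discrete valuation has a residue map $\partial$, with $\partial\{h,u_1,\dots,u_j\}=\operatorname{ord}(h)\{\bar u_1,\dots,\bar u_j\}$ for units $u_i$.
* The map $\mathcal K_*(F)\to\mathcal K_*(\bar F)$ is injective, by the existence of norm maps.
* (Suslin reciprocity.) Let $C$ be a smooth projective curve over an algebraically closed field $\Omega$, and let $z\in\mathcal K_3(\Omega(C))$. Then $\sum_{Q\in C}\partial_Qz=0$.

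Define a homomorphism $\operatorname{sym}$ from zero-cycles on $\mathbb A^2_\Omega$ to $\mathcal K_2(\Omega)$. It sends a point $(\alpha,\beta)$ to $\{\alpha,\beta\}$ if $\alpha\beta\ne0$, and to $0$ otherwise. For polynomials with finitely many common zeros, let $\langle f,g,\dots\rangle$ be the zero-cycle of the scheme they define.

**Lemma 6.** *If $f$ and $g$ have finitely many common zeros and $\deg f\le e$, then $\operatorname{sym}\langle f,g\rangle$ is a $\mathbb Q$-linear combination of at most $3e$ symbols.*

*Proof.* By additivity of intersection cycles, we may assume that $f$ is irreducible and does not define a coordinate axis. Let $C$ be the smooth projective model of $f=0$. Apply reciprocity to $\{g,x,y\}$.

The points where $x$ and $y$ are both units contribute exactly $\operatorname{sym}\langle f,g\rangle$. There are at most $3e$ other points, since they lie over the two axes or the line at infinity.

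Let $Q$ be one of these other points. Some entry $h$ of the symbol has nonzero order at $Q$. Replace each other entry $h'$ by the unit $(h')^{\operatorname{ord}h}h^{-\operatorname{ord}h'}$. This multiplies the symbol by a nonzero integer. So its residue at $Q$ is a rational multiple of a single symbol. ∎

**Lemma 7.** *Let $\Omega$ be the algebraic closure of $\bar k(\alpha_1,\beta_1,\dots,\alpha_\nu,\beta_\nu)$, where the $\alpha_i,\beta_i$ are indeterminates. Then $z=\sum_i\{\alpha_i,\beta_i\}$ is not a $\mathbb Q$-linear combination of fewer than $\nu$ symbols.*

*Proof.* Symbols of degree two commute and have square zero. So such an expression would give $z^\nu=0$. But
$$z^\nu=\nu!\,\{\alpha_1,\beta_1,\dots,\alpha_\nu,\beta_\nu\}.$$
Taking successive residues shows that this is nonzero over the rational function field. It therefore remains nonzero over $\Omega$. ∎

### 7.2. Linkage

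The next lemma is a case of Gaeta's linkage construction. We give a direct proof.

**Lemma 8.** *Let $G$ be a $4\times3$ matrix over $\Omega[x,y]$ with column degrees $d_1\le d_2\le d_3$. Suppose its maximal minors have degree at most $d$ and generate the ideal of a finite reduced set $Z$. Then $\operatorname{sym}(Z)$ is a $\mathbb Q$-linear combination of at most $3(d+2d_1+d_2)$ symbols.*

*Proof.* The matrix $G$ has rank $3$ outside $Z$. It has rank $2$ on $Z$, since otherwise its maximal minors would vanish to order two there.

Make a general constant change of rows. Let $p$ be the first column, let $a_i$ be the signed maximal minors, and let $m=(m_1,m_2,m_3)$ be the cross product of rows $3$ and $4$. Then $\deg m_3\le d_1+d_2$, and $m\ne0$ on $Z$.

Among $2\times3$ matrices, the conditions $m=0$ and $p_3=p_4=0$ each have codimension $2$. Together they have codimension $3$. So each condition holds at only finitely many points of $\mathbb A^2$, and they never hold at the same point.

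At a point of $Z$, rows $3$ and $4$ are independent. The relation $aG=0$ then gives $a_3,a_4\in(a_1,a_2)$ locally. Outside $Z$, the matrix $G$ is locally left invertible and $Gm=(\pm a_2,\pm a_1,0,0)^{\mathsf T}$. So there $(a_1,a_2)=(m_1,m_2,m_3)$ locally. Hence
$$\langle a_1,a_2\rangle=Z+\langle m_1,m_2,m_3\rangle.$$

The vector $m$ is orthogonal to rows $3$ and $4$. So where $(p_3,p_4)\neq0$, we have $m_1\in(m_2,m_3)$ locally. Where $p_3=p_4=0$, the entry $m_1$ is a unit. The pair $(m_2,m_3)$ is obtained from $(p_3,p_4)$ by a matrix of determinant $\pm m_1$, so there the two pairs generate the same ideal. Hence
$$\langle m_3,m_2\rangle=\langle m_1,m_2,m_3\rangle+\langle p_3,p_4\rangle.$$

Therefore $Z=\langle a_1,a_2\rangle-\langle m_3,m_2\rangle+\langle p_3,p_4\rangle$. Apply Lemma 6 to $a_1$, $m_3$ and $p_3$. ∎

### 7.3. Conclusion

Call a configuration of $\nu$ distinct points in $\mathbb A^2$ *exceptional* if its ideal is generated by the maximal minors of a $4\times3$ matrix, where the minors have degree at most $d$ and the column degrees satisfy
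$$d_1+d_2+d_3<\frac\nu3-d=\frac{d(d-5)}6 .$$
The minors generate the ideal exactly when their zero set is the configuration and their Jacobian matrix has rank $2$ at each of its points. So the exceptional configurations form a constructible set, by Chevalley's theorem.

Suppose this set were dense. Then the generic configuration $Z=\{(\alpha_i,\beta_i)\}$ would be exceptional over the field $\Omega$ of Lemma 7. But Lemmas 7 and 8 give
$$\nu\le3(d+2d_1+d_2)\le3(d+d_1+d_2+d_3)<\nu,$$
a contradiction. So a general configuration $Z$ of $k$-points is not exceptional.

A general $Z$ also lies on no curve of degree $d-1$. The space of forms of that degree has dimension $\nu$, so $Z$ imposes independent conditions on it. Hence the ideal sheaf $\mathcal I_Z$ on $\mathbb P^2$ is $d$-regular, and $\mathcal I_Z(d)$ is globally generated.

Four general sections generate $\mathcal I_Z(d)$. Outside $Z$ this follows from a dimension count, and at each point of $Z$ two general sections suffice. These sections give a parametrization $a$ of degree $d$ whose entries generate the ideal of $Z$. Its image is a surface, because on the blow-up of $Z$ it is given by a base-point-free system of self-intersection $d^2-\nu>0$.

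The signed maximal minors of any μ-basis of $a$ form a nonzero constant multiple of $a$. Since $Z$ is not exceptional, its column degrees sum to at least $d(d-5)/6$. ∎

**Remark.** Base points are necessary for quadratic growth. Suppose the homogenized $a_i$ have no common zero in $\mathbb P^2$. After a constant change of the $a_i$, the first three form a regular sequence, whose ideal contains every form of degree $3d-2$. So $1=b_1a_1+b_2a_2+b_3a_3+a_4$ with $\deg b_i\le2d-2$. The vectors $e_i-a_i(b_1,b_2,b_3,1)$, for $i=1,2,3$, are then a μ-basis of degree at most $3d-2$. The bound given for this case in [CR] is $O(d^{22})$.
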